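\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\def\FF{{\cal F}}
\def\NN{{\cal N}}
\def\OO{{\cal O}}
\def\BB{{\cal B}}
\def\tr{{\rm tr}\,}

\title{D3-Brane Thermodynamics from the Worldvolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the free energy of asymptotically flat black D3-branes from the worldvolume theory, without using their geometry. Assuming the standard scaling form at large 't Hooft coupling, we show that planarity and S-duality give a differential equation that determines the free energy, to all orders in the temperature and for arbitrary chemical potentials, from the pressure of $\NN=4$ SYM. Its solution reproduces the maximal temperature and the thermodynamics of negative branes, and obeys a $T\bar T$-like flow equation. We obtain the first correction to $\NN=4$ SYM independently, with no free parameter, from the expectation value of the dimension eight Born-Infeld operator. At weak coupling, we compute the planar free energy to first order in the coupling and all orders in $l_sT$. The coefficient of $\lambda l_s^4T^8$ at strong coupling is $9/16$ of its value at weak coupling.}

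\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{intro}

Open strings on $N$ D3-branes remain interacting in the limit
\begin{eqnarray}\label{limit}
g\to0,\qquad N\to\infty,\qquad \lambda=gN\;\;{\rm fixed},
\end{eqnarray}
where $g$ is the string coupling. It is an old proposal that at large $\lambda$ this theory is dual to the entire threebrane geometry, and not just to its $AdS_5\times S^5$ throat \cite{GH,Intriligator,DGKS}.

Chakraborty, Giveon and Kutasov \cite{CGK} worked out what the proposal implies for the thermodynamics. From the black brane solution, they found that the free energy density above extremality, divided by $N^2$, is
\begin{eqnarray}\label{cgk}
\FF=-\frac{\pi^2}{8}T^4\Big[1+2(\pi^5\lambda l_s^4T^4)+8(\pi^5\lambda l_s^4T^4)^2+\cdots\Big],
\end{eqnarray}
and that it has a branch point at a maximal temperature,
\begin{eqnarray}\label{tstar}
T_*=\frac{1}{2^{1/4}3^{3/8}\pi^{5/4}\lambda^{1/4}l_s}.
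\end{eqnarray}
They also studied negative branes, for which $l_s^4\to-l_s^4$ and the temperature is unbounded. These are predictions of gravity for the worldvolume theory. The authors of \cite{CGK} asked whether the worldvolume theory reproduces them, and what replaces \eqref{cgk} at small $\lambda$.

As far as we know, no correction term in \eqref{cgk} has been obtained from the worldvolume. The closest results are the following. Tseytlin and Yankielowicz \cite{TY} attributed a similar $T^8$ term on the Coulomb branch to the thermal average of $F^4$, but did not evaluate the average. Grignani, Harmark, Marini and Orselli \cite{GHMO} studied hot D3-branes in constant electromagnetic fields, using supergravity at strong coupling, and compared to open strings at order $T^4$. The dimension eight operator that governs the leading departure from $\NN=4$ SYM was analyzed in \cite{Intriligator,CPR}. It has been tested at zero temperature in absorption calculations \cite{GHKK,Costa,RvR}. In the asymptotically flat case, agreement required a coefficient twice as large as the Born-Infeld one \cite{RvR}.

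In this note we address both questions. Denote by
\begin{eqnarray}\label{defs}
\tau=NT_3=\frac{N^2}{(2\pi)^3\lambda l_s^4},\qquad z=\frac{P(T,\Omega_i)}{\tau},
\end{eqnarray}
the tension of the stack, and the pressure $P$ of undeformed $\NN=4$ SYM in units of that tension. Here $\Omega_i$ are the three R-symmetry chemical potentials. We write the total free energy density as $\tau\Psi=\tau+N^2\FF$. In section \ref{sec2} we show that at strong coupling
\begin{eqnarray}\label{ode}
(\Psi+z\Psi')(\Psi-3z\Psi')=1.
\end{eqnarray}
This equation says that the permittivity of the hot branes is equal to their permeability. It determines all the terms in \eqref{cgk}, the temperature \eqref{tstar}, and their generalizations to $\Omega_i\neq0$.

The derivation of \eqref{ode} uses S-duality and a scaling assumption, which we state below. In section \ref{sec3} we derive the first correction in \eqref{cgk} in a different way, which uses neither, and relies instead on the usual near-horizon AdS/CFT correspondence. In section \ref{sec4} we compute the free energy at order $\lambda$ in open string perturbation theory. The appendices contain the comparison with spinning black branes, a test based on quasinormal modes, and an explanation of the factor of two found in \cite{RvR}.

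\section{D3-brane thermodynamics from duality}\label{sec2}

A worldsheet with $h$ holes and no handles has weight $g^{h-2}N^h=N^2\lambda^{h-2}$. Thus, in the limit \eqref{limit}, the free energy density of the homogeneous phase with coincident branes\footnote{For $\Omega_i\ne0$, free energy means grand potential. We follow this phase whether it is stable or only metastable. As in \cite{CGK}, we drop the gas of bulk closed strings, which is of order $N^0$.} has the form
\begin{eqnarray}\label{planar}
\tau\,\Psi(\lambda,l_sT,\nu_i),\qquad \nu_i=\Omega_i/T,
\end{eqnarray}
with $\Psi=1$ at $T=0$. Our strategy is to turn on a constant field strength in the overall $U(1)$. Planarity gives the response to it in terms of $\Psi$, and S-duality relates the electric response to the magnetic one.

We need the following result \cite{SW,CRS}. Consider open strings in a flat Euclidean metric $\gamma$, with a constant $\BB=2\pi\alpha'F$ proportional to the unit matrix in color space. Their amplitudes are those of the theory with no field, whose metric and string coupling are
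\begin{eqnarray}\label{sw}
G=\gamma-\BB\gamma^{-1}\BB,\qquad G_s=g\left(\frac{\det G}{\det(\gamma+\BB)}\right)^{1/2},
\end{eqnarray}
and in which products are replaced by Moyal products. The Moyal phase of a planar diagram depends only on its external momenta \cite{Filk}. It is therefore absent from planar vacuum diagrams, also when Euclidean time is compact \cite{BS}. Hence, $\BB$ enters the planar free energy only through \eqref{sw}.

If $\BB$ has a single component, \eqref{sw} multiplies both the lengths in its plane and the coupling by $\sqrt{1+\BB^2}$. For a magnetic field, $\BB_{23}=b$, denote this factor by $s=\sqrt{1+b^2}$. The volume is multiplied by $s^2$ and $\tau$ by $1/s$, so the free energy density is
\begin{eqnarray}\label{mag}
W_b=\tau s\,\Psi(s\lambda,l_sT,\nu_i).
\end{eqnarray}
For an electric field, $\BB_{01}=ie$, the factor is $c=\sqrt{1-e^2}$, and one of the rescaled directions is the thermal circle. The twists $\nu_i$ around that circle do not change. Thus,
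\begin{eqnarray}\label{elec}
W_e=\tau c\,\Psi(c\lambda,l_sT/c,\nu_i).
\end{eqnarray}
Equations \eqref{mag}, \eqref{elec} hold for any $\lambda$. On the disc they give the Born-Infeld action, and on the annulus they agree with \cite{Tseytlin98,GHMO}.

The electric charge, {\it i.e.} the density of dissolved fundamental strings, is proportional to $d=-\partial_eW_e/\tau$. The free energy at fixed charge is $W_d=W_e+\tau ed$. Similarly, $b$ is proportional to the density of dissolved D-strings.

We now go to strong coupling, where we use two further inputs.
\begin{enumerate}
\item {\it Scaling.} We assume that as $N,\lambda\to\infty$ with $\lambda l_s^4T^4$, $\nu_i$ and $\BB$ held fixed, the free energy in units of $\tau$ has a limit, which is smooth at low temperature and does not depend on the ratio $g=\lambda/N$. In particular, the planar result at large $\lambda$ applies also at $g=1$. This is the usual statement that the only scale left at strong coupling is $\lambda^{1/4}l_s$ \cite{GH,Intriligator,CGK}. We assume nothing else about the limiting function.
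\item {\it S-duality.} At $g=1$, S-duality is a symmetry of type IIB string theory. It preserves the metric and the number of D3-branes, and exchanges fundamental strings with D-strings \cite{Tseytlin96,GG}.
\end{enumerate}

At strong coupling, $P$ is $N^2T^4$ times a function of the $\nu_i$. By (1), we can then write $\Psi=\Psi(z)$, with $z$ given by \eqref{defs} and a possible further dependence on the $\nu_i$ left implicit. Agreement with $\NN=4$ SYM at low temperature means that
\begin{eqnarray}\label{bc}
\Psi(0)=1,\qquad \Psi'(0)=-1.
\end{eqnarray}
Since $z\propto\lambda T^4$ at fixed $\nu_i$, \eqref{mag} and \eqref{elec} become
\begin{eqnarray}\label{scaled}
W_b=\tau s\,\Psi(sz),\qquad W_e=\tau c\,\Psi(z/c^3).
\end{eqnarray}
By (2), $W_b=W_d$ when the two string densities are equal. At $T=0$ one has $W_b=\tau\sqrt{1+b^2}$ and $W_d=\tau\sqrt{1+d^2}$, so equal densities means $|b|=|d|$.

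Expanding \eqref{scaled} to second order in the fields, we find
\begin{eqnarray}\label{quad}
W_b/\tau&=&\Psi+\frac{b^2}{2}(\Psi+z\Psi')+\cdots,\nonumber\\
W_e/\tau&=&\Psi-\frac{e^2}{2}(\Psi-3z\Psi')+\cdots,\\
W_d/\tau&=&\Psi+\frac{d^2}{2}(\Psi-3z\Psi')^{-1}+\cdots.\nonumber
\end{eqnarray}
Equating the first and third lines gives \eqref{ode}.

To solve it, set $\xi=\Psi+z\Psi'$, so that $1/\xi=\Psi-3z\Psi'$. Then
\begin{eqnarray}\label{param}
\Psi=\frac14\left(3\xi+\frac1\xi\right),\qquad z\Psi'=\frac14\left(\xi-\frac1\xi\right).
\end{eqnarray}
Differentiating the first relation and dividing by the second, we get
\begin{eqnarray}
\frac{d\ln z}{d\xi}=\frac{3\xi^2-1}{\xi^3-\xi},
\end{eqnarray}
so $z$ is proportional to $\xi(1-\xi^2)$. The condition \eqref{bc} gives $\xi=1-2z+\cdots$, which fixes the constant. The unique solution is
\begin{eqnarray}\label{sol}
\Psi=\frac14\left(3\xi+\frac1\xi\right),\qquad \xi(1-\xi^2)=\frac{4P(T,\Omega_i)}{\tau}.
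\end{eqnarray}
In particular, the chemical potentials enter only through $P$. Lagrange inversion of $\eta=4z(1-\eta)^{-1/2}$, with $\eta=1-\xi^2$, gives the Taylor coefficients of $\xi=(z\Psi)'$, and hence
\begin{eqnarray}\label{series}
\Psi=1-\sum_{k=1}^\infty\frac{\Gamma\left(\frac{3k-1}{2}\right)(4z)^k}{2\,(k+1)!\,\Gamma\left(\frac{k+1}{2}\right)}=1-z-2z^2-8z^3-42z^4-\cdots.
\end{eqnarray}

This solution has the following consequences.
\begin{enumerate}
\item For $\Omega_i=0$, $P=\pi^2N^2T^4/8$ \cite{GKP}, so $z=\pi^5\lambda l_s^4T^4$ and \eqref{series} is \eqref{cgk}. In appendix \ref{appA} we show that \eqref{sol} is exactly the free energy of the asymptotically flat black branes, for any three angular momenta.
\item As $z$ grows, $\xi$ decreases from $1$ to $1/\sqrt3$, where $\xi(1-\xi^2)$ is maximal. There is no real continuation to larger $z$. Thus, the phase ends on the surface
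\begin{eqnarray}\label{bound}
P(T_*,\Omega_i)=\frac{\tau}{6\sqrt3}.
\end{eqnarray}
For $\Omega_i=0$ this is \eqref{tstar}. At that point, the free energy and energy densities above extremality are $\tau(\sqrt3-2)/2$ and $\tau(7\sqrt3-6)/6$. Since $\xi-1/\sqrt3\sim(T_*-T)^{1/2}$, \eqref{param} implies that the specific heat diverges like $(T_*-T)^{-1/2}$. All this agrees with \cite{CGK}.
\item Formally reversing the sign of $l_s^4$ gives $z<0$, $\xi>1$. There is now one such $\xi$ for every $z$, and no maximal temperature. This is the negative brane thermodynamics of \cite{CGK}.
\end{enumerate}

We imposed S-duality only at second order in the fields, so the higher orders provide a consistency check. Let $\xi$ be the parameter that corresponds to the argument $z/c^3$ in $W_e$. Then
\begin{eqnarray}
d=\frac{e}{c\xi},\qquad \frac{W_d}{\tau}=\frac{3c\xi}{4}+\frac{1+3e^2}{4c\xi}.
\end{eqnarray}
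For $b=d$, the quantity $\xi'=sc\xi$ satisfies $1-\xi'^2=c^2(1-\xi^2)$, and therefore $\xi'(1-\xi'^2)=4sz$. Thus, $\xi'$ is the parameter that enters $W_b$, and $W_b=\tau s(3\xi'+1/\xi')/4=W_d$. The duality holds at finite field strength.

Equation \eqref{ode} can also be written as a flow. Let $T_{\mu\nu}$ be the stress tensor above extremality. Its pressure is $\tau(1-\Psi)$, the sum of its energy density and pressure is $w=-4\tau z\Psi'$, and its trace is $\Theta=-4\tau(\Psi-1-z\Psi')$. In these variables \eqref{ode} reads $(\tau-\Theta/4)^2-w^2/4=\tau^2$. Using $T_{\mu\nu}T^{\mu\nu}=\frac34w^2+\frac14\Theta^2$, we find that at fixed $N$, $T$, $\Omega_i$,
\begin{eqnarray}\label{flow}
\frac{\partial(N^2\FF)}{\partial(1/\tau)}=\frac{\tau\Theta}{4}=-\frac16\left(T_{\mu\nu}T^{\mu\nu}-\frac{7}{16}\Theta^2\right).
\end{eqnarray}
This may seem surprising, since the open string Lagrangian is single-trace, while the right-hand side of \eqref{flow} is double-trace. We next explain how it comes about at first order in $1/\tau$.

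\section{The dimension eight operator}\label{sec3}

We use canonically normalized fields, and generators with $\tr t_at_b=\delta_{ab}$. For any symmetric invariant tensor $d_{abcd}$, there is a supersymmetric deformation of $\NN=4$ SYM, which in ten-dimensional notation is
\begin{eqnarray}\label{Id}
I[d]=\frac18d_{abcd}\left(F^a_{MN}F^{bNP}F^c_{PQ}F^{dQM}-\frac14F^a_{MN}F^{bMN}F^c_{PQ}F^{dPQ}\right)+{\rm fermions}.
\end{eqnarray}
On shell and up to total derivatives, $I[d]$ is a $d$-independent multiple of $Q^4\bar Q^4(d_{abcd}Z^aZ^bZ^cZ^d)$, where $Z$ is a complex scalar \cite{Intriligator,CPR}. We denote by $I_{\rm st}$ and $I_{\rm dt}$ the operators obtained in this way from $\tr Z^4$ and $(\tr Z^2)^2$. The leading correction to the D3-brane Lagrangian is \cite{Tseytlin97}
\begin{eqnarray}\label{deltaL}
\delta{\cal L}=\frac{1}{T_3}I_{\rm st}.
\end{eqnarray}
We can use \eqref{deltaL} at any $\lambda$. Indeed, on a brane far from the others $I_{\rm st}$ contains $\frac18(\partial X)^4$, whose coefficient is fixed by ten-dimensional Lorentz invariance and the BPS tension. A term proportional to $I_{\rm dt}$ is excluded, since it would couple branes at arbitrarily large separation.

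The first correction to the free energy density is thus $-\langle I_{\rm st}\rangle/T_3$, evaluated in $\NN=4$ SYM. We compute it by expressing $I_{\rm dt}$ in terms of the stress tensor, and then relating $\langle I_{\rm st}\rangle$ to $\langle I_{\rm dt}\rangle$.

By the Leibniz rule, $I_{\rm dt}$ is bilinear in operators of the stress tensor multiplet. The coefficients are fixed by the superconformal algebra, so they do not depend on $\lambda$. The conformal primaries in this multiplet have dimension at most four. Those of dimension four are $T_{\mu\nu}$, $\OO=-\frac14\tr F^2+\cdots$ and $\tilde\OO=-\frac14\tr F\tilde F+\cdots$. As $I_{\rm dt}$ has dimension eight, every term that is not bilinear in these three contains the derivative of an operator.

To find the coefficients, it is enough to keep the gauge fields. Let $R_{\mu\nu\rho\sigma}=F^a_{\mu\nu}F^a_{\rho\sigma}$, and define $R_{\mu\nu}$ and $R$ as for a curvature tensor. Substituting $d_{abcd}=\frac13(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$ in \eqref{Id} gives
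\begin{eqnarray}\label{Rform}
I_{\rm dt}=\frac1{24}\left(2R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\nu\rho\sigma\mu}-\frac14R^2-\frac12R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\right).
\end{eqnarray}
Split $R_{\mu\nu\rho\sigma}$ into a totally antisymmetric part $Y$ and a part $\hat R$ with the symmetries of the Riemann tensor. The second term in the parentheses is $\frac12\hat R^2-Y^2$ and the last is $-\frac12(\hat R^2+Y^2)$, so $\hat R^2$ cancels. With $R=-4\OO$, $R_{\mu\nu}=T_{\mu\nu}-\eta_{\mu\nu}\OO$ and $Y^2=-\frac83\tilde\OO^2$, we get
\begin{eqnarray}\label{Idt}
I_{\rm dt}=\frac1{12}\left(T_{\mu\nu}T^{\mu\nu}+2\OO^2+2\tilde\OO^2\right)+\cdots.
\end{eqnarray}
The dots are the derivative terms, which are built from operators charged under $SO(6)$. By large $N$ factorization, they do not contribute in translation invariant states.

We now turn to $I_{\rm st}$. At strong coupling, the thermal states are dual to solutions of five-dimensional maximal gauged supergravity \cite{Cvetic}, which is a consistent truncation of type IIB supergravity \cite{LSW,BHS}. Consider an arbitrary asymptotically AdS solution of that theory, near a region of the boundary where the sources vanish.

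Its near-boundary expansion is determined recursively by the expectation values of the stress tensor multiplet. The uplift to ten dimensions is local in the five-dimensional fields. The expectation value of $\tr Z^4$ is in turn a polynomial in the coefficients of the ten-dimensional expansion \cite{ST}. Hence $\langle\tr Z^4\rangle$ is a state-independent polynomial in the expectation values of the stress tensor multiplet and their derivatives.

This polynomial has dimension four and R-charge four. Each of its factors has dimension at least two and charge at most two, and only $\tr Z^2$ saturates both bounds. Therefore,
\begin{eqnarray}\label{kappa}
\langle\tr Z^4\rangle=\frac{\kappa}{N}\langle\tr Z^2\rangle^2,
\end{eqnarray}
with the same constant $\kappa$ for all solutions.

We can compute $\kappa$ on the Coulomb branch. A uniform disc of branes is described by a solution of the gauged supergravity \cite{FGPW}. For a disc of radius $a$ in the $(X^1,X^2)$ plane and $Z=X^1+iX^3$, one has $\tr Z^2=Na^2/4$ and $\tr Z^4=Na^4/8$. Thus, $\kappa=2$.

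This value is familiar. The combination $\tr Z^4-\frac2N(\tr Z^2)^2$ is the large $N$ form of the single-particle operator \cite{AF,Aprile}, and its expectation value was found to vanish in a half-BPS solution of the truncation in \cite{GR}. What we need is the consequence of \eqref{kappa} for the top of the multiplet.

The truncation is maximally supersymmetric. A transformation $e^{\theta Q+\bar\theta\bar Q}$ takes any of its solutions to another, Grassmann valued, solution, for which \eqref{kappa} again holds. The $\theta^4\bar\theta^4$ component of that relation is $\langle I_{\rm st}\rangle=\frac2N\langle I_{\rm dt}\rangle$. Both sides are of order $N^3$ in a thermal state, so the double-trace term is not suppressed. Together with \eqref{deltaL}, \eqref{Idt}, this gives
\begin{eqnarray}\label{main}
\langle\delta{\cal L}\rangle=\frac{1}{6\tau}\left\langle T_{\mu\nu}T^{\mu\nu}+2\OO^2+2\tilde\OO^2+\cdots\right\rangle
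\end{eqnarray}
in every state described by the gauged supergravity, supersymmetric or not.

In the thermal states the axio-dilaton is constant, so $\langle\OO\rangle=\langle\tilde\OO\rangle=0$, and $\langle T_{\mu\nu}\rangle=P\,{\rm diag}(3,1,1,1)$. We conclude that, for any $\Omega_i$,
\begin{eqnarray}\label{first}
N^2\FF=-P-\frac{2P^2}{\tau}+O(\tau^{-2}).
\end{eqnarray}
This agrees with \eqref{cgk}, \eqref{series}, and accounts for the factor $1/6$ in \eqref{flow}.

\section{D3-brane thermodynamics at weak coupling}\label{sec4}

In this section we take $\lambda\ll1$ and $\Omega_i=0$. To all orders in $l_sT$, the massive strings contribute only through the local effective action of the massless ones. On the disc, the $\alpha'$ corrections to this action start with quartic vertices. Loop corrections to its quadratic terms can be removed by field redefinitions. Hence, at order $\lambda$, the only contribution beyond $\NN=4$ SYM is a single insertion of a quartic disc vertex.

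The thermal average of such a vertex is a sum of products of two one-loop integrals. Their zero temperature parts are scaleless, and their thermal parts put both lines on shell. One gets the standard relation to the forward amplitude (see \cite{DMB}),
\begin{eqnarray}\label{dmb}
N^2\delta\FF=-\frac12\sum_{A,B}\int\frac{d^3p_1}{(2\pi)^32E_1}\frac{d^3p_2}{(2\pi)^32E_2}\,n_A(E_1)\,n_B(E_2)\,M_{AB\to AB}.
\end{eqnarray}
Here $A,B$ run over colors and over the sixteen states of the vector multiplet, $n_A$ is the Bose or Fermi distribution, and $M$ is the disc amplitude \cite{Schwarz} minus its Yang-Mills limit. In terms of the Mandelstam variables $s,t,u$,
\begin{eqnarray}\label{disc}
M&=&\frac{K}{2\pi^2T_3}\Big[C_{1234}H(\alpha's,\alpha't)+C_{1324}H(\alpha'u,\alpha't)+C_{1243}H(\alpha's,\alpha'u)\Big],\nonumber\\
H(x,y)&=&\frac1{xy}\left(1-\frac{\Gamma(1-x)\Gamma(1-y)}{\Gamma(1-x-y)}\right).
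\end{eqnarray}
$C_{ijkl}$ is the trace of the four generators in that order plus the trace in the reverse order, and $K$ is the supersymmetric kinematic factor. Since $H(0,0)=\pi^2/6$, the leading term is $Kd_{abcd}/2T_3$, with $d_{abcd}$ the symmetrized trace. We normalize $K$ by requiring that this be the amplitude of \eqref{deltaL}.

The $256$ two-particle states with given momenta and colors form an irreducible representation of the sixteen supercharges. In the forward direction $K$ commutes with the supercharges, so it is proportional to the identity. The vertex $\frac18(\partial X)^4$ gives $\frac14(s^2+t^2+u^2)$, which is $s^2/2$ at $t=0$. Thus $K=s^2$ for every pair of states.

In forward scattering, particles $1,4$ have the same color, as do $2,3$. The sum over colors gives $2N^3$ for $C_{1234}$ and $C_{1324}$, and $2N$ for $C_{1243}$, which we drop. The expansion of the gamma functions gives $H(x,0)=\sum_{k\ge0}\zeta(k+2)x^k$, and the odd terms cancel because $u=-s$. We find
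\begin{eqnarray}\label{fwd}
\sum_{\rm colors}M=16\pi\lambda N^2\sum_{m=1}^\infty\zeta(2m)(\alpha's)^{2m}.
\end{eqnarray}

It remains to do the integrals. The angular average of $s^{2m}$ is $(4E_1E_2)^{2m}/(2m+1)$. The distributions of eight bosons and eight fermions add up to $8/\sinh(E/T)$, and
\begin{eqnarray}
\int\frac{d^3p}{(2\pi)^32E}\frac{8E^{2m}}{\sinh(E/T)}=\frac{4}{\pi^2}(2m+1)!\,\hat\zeta(2m+2)\,T^{2m+2},
\end{eqnarray}
where $\hat\zeta(k)=(1-2^{-k})\zeta(k)$. The free energy through order $\lambda$ is therefore
\begin{eqnarray}\label{weak}
\FF&=&-\frac{\pi^2}{6}T^4-\frac{128}{\pi^3}\lambda T^4\sum_{m=0}^\infty(2m)!\,(2m+1)!\,\zeta(2m)\,\hat\zeta(2m+2)^2\,(2l_sT)^{4m}\nonumber\\
&=&-\frac{\pi^2}{6}T^4+\pi\lambda T^4-\frac{4\pi^7}{9}\lambda l_s^4T^8-\frac{256\pi^{13}}{225}\lambda l_s^8T^{12}-\cdots.
\end{eqnarray}
The calculation above gives the terms with $m\geq1$. The term $\pi\lambda T^4$ is the two-loop free energy of $\NN=4$ SYM \cite{FT}, whose conventional 't Hooft coupling is $4\pi\lambda$. That it equals the summand at $m=0$ is a check of the normalization.

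Equation \eqref{weak} has three notable features.
\begin{enumerate}
\item The $T^8$ term is again given by \eqref{first}, now with the free pressure $P=\pi^2N^2T^4/6$. The coefficient of $-\pi^7\lambda l_s^4T^8$ thus goes from $4/9$ at weak coupling to $1/4$ at strong coupling. The ratio is $9/16$, the square of the factor $3/4$ of \cite{GKP}.
\item It was suggested in \cite{CGK} that the coefficient of each power of $\lambda l_s^4T^4$ in $\FF/T^4$ might approach a constant as $\lambda\to0$. This is true for the first power and false for all higher ones, since the coefficient of $(l_sT)^{4m}$ is of order $\lambda$ rather than $\lambda^m$.
\item The series is asymptotic, unlike \eqref{series}. The ratio of successive terms behaves like $(4ml_sT)^4$, so the smallest term is $e^{-1/l_sT}$ up to powers. This is the Boltzmann factor of the first massive string level.
\end{enumerate}

\section{Discussion}\label{disc5}

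We have seen that the strong coupling thermodynamics of \cite{CGK} follows from planarity, S-duality and scaling, once the pressure of $\NN=4$ SYM is given. In particular, so does the maximal temperature, which is reached when that pressure is $1/6\sqrt3$ of the brane tension. We did not prove the scaling assumption, so beyond first order in $l_s^4$ the derivation is conditional on it. The results of sections \ref{sec3} and \ref{sec4} do not depend on it.

The idea of using a symmetry to fix a nonlinear function has several precedents. Electric-magnetic duality imposes a differential equation on the Lagrangian of nonlinear electrodynamics \cite{GibbonsRasheed}. Transformations of constant string backgrounds relate the free energies of different black holes \cite{CMW}. Modular invariance singles out the $T\bar T$ spectrum in two dimensions \cite{ADGJK}. Here, planarity turns the duality constraint on the field dependence into a constraint on the temperature dependence.

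The outcome strengthens the analogy drawn in \cite{CGK} with single-trace $T\bar T$, where black holes also follow a double-trace formula \cite{GIK}. The operator in \eqref{main} is of the kind associated with a finite radial cutoff in AdS \cite{Taylor,HKST}. The two flows are not the same at finite coupling, since the coefficient of $\Theta^2$ is $1/3$ for the cutoff and $7/16$ in \eqref{flow}.

Several questions remain open.
\begin{enumerate}
\item Equations \eqref{mag}, \eqref{elec} hold at any $\lambda$, but at finite $\lambda$ S-duality leads out of the planar regime. We do not expect \eqref{first} to hold between its two limits, since $\alpha'^3$ corrections excite the volume mode of the $S^5$ (see \cite{TY}). It would be interesting to find the interpolating function.
\item We derived \eqref{flow} for homogeneous equilibrium states, while \eqref{main} holds for a much larger class of states, but only at first order. It is natural to look for a statement that contains both.
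\item Our treatment of negative branes is a continuation in $l_s^4$. It explains their thermodynamics, but does not show that the underlying theory is consistent.
\end{enumerate}

\appendix

\section{Spinning black branes}\label{appA}

The asymptotically flat spinning D3-branes are labeled by $r_0$, $\alpha$ and three rotation parameters $l_i$. Their mass, entropy and angular momentum densities satisfy \cite{HO}
\begin{eqnarray}\label{ho}
M=w\left(\frac54+\sinh^2\alpha\right),\qquad TS+\sum_i\Omega_iJ_i=w,\qquad \tau=w\sinh\alpha\cosh\alpha,
\end{eqnarray}
with $w=\pi^2r_0^4/4G_{10}$. The products $T\cosh\alpha$ and $\Omega_i\cosh\alpha$ do not depend on $\alpha$, and are homogeneous of degree $-1$ in $(r_0,l_i)$.

Set $\xi=\tanh\alpha$. The free energy density is then $M-w=\tau(3\xi+1/\xi)/4$, which is the first equation in \eqref{sol}.

On a given branch, the $\nu_i$ fix $l_i/r_0$, and $T$ then fixes $r_0\cosh\alpha$. Hence
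\begin{eqnarray}
\xi(1-\xi^2)=\frac{\tau}{w\cosh^4\alpha}
\end{eqnarray}
is, at fixed $\tau$ and $G_{10}$, equal to $T^4$ times a function of the $\nu_i$. We can identify this function in the near-extremal limit $\alpha\to\infty$, where $\xi(1-\xi^2)\to w/\tau=4P/\tau$. This gives the second equation in \eqref{sol}.

The large black holes of \cite{CGK} correspond to $0<\xi<1/\sqrt3$, and their negative branes to $\xi=\coth\alpha$.

\section{Quasinormal modes and absorption}\label{appB}

Equation \eqref{main} also predicts the shifts of the poles of the thermal two-point function of $\OO$. It holds away from sources, so inside a correlator its two sides differ only by terms localized at the other insertions. Such terms redefine the operators and do not move the poles.

Let $f=1-r_0^4/r^4$, $y=-\ln f$, and $(\hat\omega,\hat k)=(\omega,k)/4\pi T$. In the AdS black brane, the ingoing s-wave of the dilaton behaves near the boundary $y=0$ as
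\begin{eqnarray}
\psi=A(\hat\omega,\hat k)(1+\cdots)+B(\hat\omega,\hat k)(y+\cdots).
\end{eqnarray}
$A$ is the source of $\OO$. The bulk action $-\frac{1}{32\pi G_5}\int\sqrt{-g}\,(\partial\psi)^2$ gives $\langle\OO\rangle=4PB$, up to terms proportional to $A$.

At large $N$, \eqref{main} has two effects. The $T_{\mu\nu}T^{\mu\nu}$ term shifts the boundary metric by $\frac{2}{3\tau}\langle T_{\mu\nu}\rangle=\frac23z\,{\rm diag}(3,1,1,1)$. This leaves $\hat\omega$ unchanged and multiplies $\hat k$ by $1-\frac43z$. The $\OO^2$ term produces a source $A=\frac{2}{3\tau}\langle\OO\rangle$ \cite{Witten}. The condition $A=0$ for a pole is thus replaced by
\begin{eqnarray}\label{qnm}
A-\frac43z\,\hat k\partial_{\hat k}A=\frac83zB.
\end{eqnarray}

We now compare this to the asymptotically flat geometry. With $v=1-f$ and $\eta=1/\cosh^2\alpha=4z+O(z^2)$, its harmonic function is $f_3=(v+\eta f)\cosh^2\alpha$, and $1/T=\pi r_0\cosh\alpha$. The wave equation $\partial_r(r^5f\partial_r\phi)+r^5f_3(\omega^2/f-k^2)\phi=0$ takes the form
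\begin{eqnarray}
\partial_y^2\phi+(V_0+\eta V_1)\phi=0,\qquad V_0=v^{-3/2}(\hat\omega^2-\hat k^2f),\qquad V_1=\frac fvV_0.
\end{eqnarray}
Since $\partial_yv=-\partial_yf=f$, one has $V_1=-\frac13(2\partial_y+\hat k\partial_{\hat k})V_0$. The ingoing solution to first order is therefore
\begin{eqnarray}\label{shift}
\phi=\psi-\frac\eta3\left(2\partial_y+\hat k\partial_{\hat k}\right)\psi.
\end{eqnarray}
It must match the outgoing wave $r^{-2}H_2^{(1)}(qr)$, $q^2=\omega^2-k^2$, in the region $r_0\ll r\ll1/|q|$. There, the constant term of the outgoing wave is smaller than the coefficient of $y\simeq r_0^4/r^4$ by $(qr_0)^4\sim\eta^2$, up to a logarithm. To first order, the constant term of \eqref{shift} must then vanish. With $A=O(\eta)$, this is precisely \eqref{qnm}, for every overtone and momentum.

Finally, consider the absorption of the dilaton s-wave at $T=0$. Gravity gives \cite{GHKK,GH}
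\begin{eqnarray}\label{abs}
\frac{\sigma}{\sigma_0}=1-\frac16(\omega r_3)^4\ln\omega+\cdots,\qquad r_3^4=4\pi\lambda l_s^4.
\end{eqnarray}
Inserting \eqref{deltaL} into $\langle\OO\OO\rangle$ gives $-1/12$ in place of $-1/6$ \cite{Costa,RvR}. This led to the suggestion \cite{RvR} that the coefficient in \eqref{deltaL} doubles at strong coupling, which would conflict with \eqref{first}.

There is, however, a second contribution. Before it reaches the branes, the incoming dilaton scatters off the linearized gravitational field of their tension. This effect is of order $G_{10}\tau\sim r_3^4$, and survives the limit \eqref{limit}. The free wave is $\phi_0=1-\omega^2r^2/12+\cdots$, and the Born correction obeys
\begin{eqnarray}
(\nabla^2+\omega^2)\phi_1=-\frac{\omega^2r_3^4}{r^4}\phi_0
\end{eqnarray}
on $\mathbb R^6$. Using $\nabla^2r^{-2}=-4r^{-4}$ and $\nabla^2\ln r=4r^{-2}$, we find at small $r$
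\begin{eqnarray}
\phi_1=\frac{\omega^2r_3^4}{4r^2}-\frac{(\omega r_3)^4}{24}\ln(\omega r)+\cdots.
\end{eqnarray}
The divergences at $r=0$ renormalize local couplings of the dilaton to the branes, but the term proportional to $\ln\omega$ cannot be removed in this way. It multiplies the cross section by $1-\frac1{12}(\omega r_3)^4\ln\omega$. The two contributions add up to \eqref{abs}, with the Born-Infeld coefficient in \eqref{deltaL}.

\begin{thebibliography}{99}

\bibitem{GH} S.~S. Gubser and A.~Hashimoto, \emph{Exact absorption probabilities for the D3-brane}, hep-th/9805140.
\bibitem{Intriligator} K.~Intriligator, \emph{Maximally supersymmetric RG flows and AdS duality}, hep-th/9909082.
\bibitem{DGKS} U.~H. Danielsson, A.~Guijosa, M.~Kruczenski and B.~Sundborg, \emph{D3-brane holography}, hep-th/0004187.
\bibitem{CGK} S.~Chakraborty, A.~Giveon and D.~Kutasov, \emph{Comments on D3-brane holography}, arXiv:2006.14129.
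\bibitem{TY} A.~A. Tseytlin and S.~Yankielowicz, \emph{Free energy of $\NN=4$ super Yang-Mills in Higgs phase and non-extremal D3-brane interactions}, hep-th/9809032.
\bibitem{GHMO} G.~Grignani, T.~Harmark, A.~Marini and M.~Orselli, \emph{Thermal DBI action for the D3-brane at weak and strong coupling}, arXiv:1311.3834.
\bibitem{CPR} J.~Caetano, W.~Peelaers and L.~Rastelli, \emph{Maximally supersymmetric RG flows in 4D and integrability}, arXiv:2006.04792.
\bibitem{GHKK} S.~S. Gubser, A.~Hashimoto, I.~R. Klebanov and M.~Krasnitz, \emph{Scalar absorption and the breaking of the world volume conformal invariance}, hep-th/9803023.
\bibitem{Costa} M.~S. Costa, \emph{A test of the AdS/CFT duality on the Coulomb branch}, hep-th/0003289.
\bibitem{RvR} L.~Rastelli and M.~Van Raamsdonk, \emph{A note on dilaton absorption and near-infrared D3 brane holography}, hep-th/0011044.
\bibitem{SW} N.~Seiberg and E.~Witten, \emph{String theory and noncommutative geometry}, hep-th/9908142.
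\bibitem{CRS} C.-S. Chu, R.~Russo and S.~Sciuto, \emph{Multiloop string amplitudes with B-field and noncommutative QFT}, hep-th/0004183.
\bibitem{Filk} T.~Filk, \emph{Divergencies in a field theory on quantum space}, Phys. Lett. B {\bf 376} (1996) 53.
\bibitem{BS} D.~Bigatti and L.~Susskind, \emph{Magnetic fields, branes and noncommutative geometry}, hep-th/9908056.
\bibitem{Tseytlin98} A.~A. Tseytlin, \emph{Open superstring partition function in constant gauge field background at finite temperature}, hep-th/9802133.
\bibitem{Tseytlin96} A.~A. Tseytlin, \emph{Self-duality of Born-Infeld action and Dirichlet 3-brane of type IIB superstring theory}, hep-th/9602064.
\bibitem{GG} M.~B. Green and M.~Gutperle, \emph{Comments on three-branes}, hep-th/9602077.
\bibitem{GKP} S.~S. Gubser, I.~R. Klebanov and A.~W. Peet, \emph{Entropy and temperature of black 3-branes}, hep-th/9602135.
\bibitem{Tseytlin97} A.~A. Tseytlin, \emph{On non-abelian generalisation of Born-Infeld action in string theory}, hep-th/9701125.
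\bibitem{Cvetic} M.~Cveti\v c et al., \emph{Embedding AdS black holes in ten and eleven dimensions}, hep-th/9903214.
\bibitem{LSW} K.~Lee, C.~Strickland-Constable and D.~Waldram, \emph{Spheres, generalised parallelisability and consistent truncations}, arXiv:1401.3360.
\bibitem{BHS} A.~Baguet, O.~Hohm and H.~Samtleben, \emph{Consistent type IIB reductions to maximal 5D supergravity}, arXiv:1506.01385.
\bibitem{ST} K.~Skenderis and M.~Taylor, \emph{Kaluza-Klein holography}, hep-th/0603016.
\bibitem{FGPW} D.~Z. Freedman, S.~S. Gubser, K.~Pilch and N.~P. Warner, \emph{Continuous distributions of D3-branes and gauged supergravity}, hep-th/9906194.
\bibitem{AF} G.~Arutyunov and S.~Frolov, \emph{On the correspondence between gravity fields and CFT operators}, hep-th/0003038.
\bibitem{Aprile} F.~Aprile et al., \emph{Single particle operators and their correlators in free $\NN=4$ SYM}, arXiv:2007.09395.
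\bibitem{GR} S.~Giusto and A.~Rosso, \emph{The geometry of large charge multi-traces in $\NN=4$ SYM}, arXiv:2401.01254.
\bibitem{DMB} R.~Dashen, S.-K. Ma and H.~J. Bernstein, \emph{S-matrix formulation of statistical mechanics}, Phys. Rev. {\bf 187} (1969) 345.
\bibitem{Schwarz} J.~H. Schwarz, \emph{Superstring theory}, Phys. Rept. {\bf 89} (1982) 223.
\bibitem{FT} A.~Fotopoulos and T.~R. Taylor, \emph{Remarks on two-loop free energy in $\NN=4$ supersymmetric Yang-Mills theory at finite temperature}, hep-th/9811224.
\bibitem{GibbonsRasheed} G.~W. Gibbons and D.~A. Rasheed, \emph{Electric-magnetic duality rotations in non-linear electrodynamics}, hep-th/9506035.
\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, \emph{On the black hole/string transition}, arXiv:2109.08563.
\bibitem{ADGJK} O.~Aharony, S.~Datta, A.~Giveon, Y.~Jiang and D.~Kutasov, \emph{Modular invariance and uniqueness of $T\bar T$ deformed CFT}, arXiv:1808.02492.
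\bibitem{GIK} A.~Giveon, N.~Itzhaki and D.~Kutasov, \emph{$T\bar T$ and LST}, arXiv:1701.05576.
\bibitem{Taylor} M.~Taylor, \emph{TT deformations in general dimensions}, arXiv:1805.10287.
\bibitem{HKST} T.~Hartman, J.~Kruthoff, E.~Shaghoulian and A.~Tajdini, \emph{Holography at finite cutoff with a $T^2$ deformation}, arXiv:1807.11401.
\bibitem{HO} T.~Harmark and N.~A. Obers, \emph{Thermodynamics of spinning branes and their dual field theories}, hep-th/9910036.
\bibitem{Witten} E.~Witten, \emph{Multi-trace operators, boundary conditions, and AdS/CFT correspondence}, hep-th/0112258.

\end{thebibliography}

\end{document}
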